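\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\vn}{\varnothing}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A short proof of Lev's periodicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher proved Lev's periodicity conjecture by determining all maximal
sum-free subsets of $\FF_3^n$ with more than $\frac16\cdot3^n$ elements.
We give a short proof of his classification, in which the dimensions three
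and four need no separate treatment. The main new ingredient is an
inequality that compares the numbers of ways to write $c$ and $-c$ as a
sum of two elements of a sum-free set.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ in an abelian group is \emph{sum-free} if $A\cap(A+A)=\vn$, and
\emph{maximal sum-free} if moreover none of its proper supersets is
sum-free. Its periods form the group $\Sym(A)=\{v\colon A+v=A\}$, and $A$
is \emph{aperiodic} if this group is trivial. In finite vector spaces,
large maximal sum-free sets tend to have nonzero periods. For $\FF_2^n$,
Davydov and Tombak~\cite{DT} showed that this happens as soon as
$|A|>2^{n-2}+1$.

The corresponding question for \emph{ternary} spaces, by which we mean
finite vector spaces over $\FF_3$, was raised by Lev~\cite{Lev}. He proved
that sum-free subsets of $\FF_3^n$ with more than $5\cdot3^{n-3}$ elements
lie in hyperplanes, constructed aperiodic maximal sum-free sets of size
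$\frac12(3^{n-1}+1)$, and conjectured that there are no larger ones.
Reiher~\cite{R} confirmed this by describing all maximal sum-free sets of
density above $\frac16$. We know of no other proof of his theorem, and our
purpose is to give a simpler one.

We use the notation and the two definitions of~\cite{R}. For an affine
subspace $U$ of a ternary space $V$ put $[U]=U-U$, and let $C(U)$ be the
linear span of $U$. Thus $C(U)=[U]\cup U\cup(-U)$. The affine span of a
set $X$ is $\aff(X)$, and $\dim(H/U)$ stands for $\dim H-\dim U$.
Hyperplanes are affine, unless we call them linear.

\begin{dfn}
Let $U\subseteq H$ be affine subspaces of a ternary space. An
\emph{$(H,U)$-half} is a set $W$ with $W+[U]=W$ such that $U$, $W$, and
$(-U)+(-W)$ partition $H$.
\end{dfn}

In other words, the translates of $U$ in $H\sm U$ come in pairs
$\{U+y,U-y\}$, and a half selects one member of each pair. So
$|W|=\frac12(|H|-|U|)$.

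\begin{dfn}\label{dfn:prim}
The \emph{primitive} subsets of a ternary space $V$ are defined by
recursion on $\dim V$. They are the hyperplanes avoiding the origin and
the sets $A$ for which one can find such a hyperplane $H$, an affine
subspace $U\subsetneq H$, an $(H,U)$-half $W$, and a primitive subset $X$
of $C(U)$ with
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i} $A=W\cup X$,
\item\label{ii} $X\cap[U]=\vn$,
\item\label{iii} $\dim(H/U)\ge2$ or $X\ne-U$,
\item\label{iv} $\aff(X\cap(-U))=-U$.
\end{enumerate}
In the second case we say that $A$ is \emph{derived} from $(H,U,W,X)$.
\end{dfn}

Let us call $A\subseteq V$ \emph{dense} in $V$ if $|A|>\frac16|V|$.
The following three statements are Reiher's.

\begin{lem}\label{lem:prim}
If $A\subseteq V$ is primitive, then $A$ is maximal sum-free and
\[
  2|A|-\tfrac13|V|=|\Sym(A)|\,.
\]
\end{lem}

\begin{thm}\label{thm:main}
Let $V$ be a ternary space and let $A\subseteq V$ satisfy
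$|A|>\frac16|V|$. Then $A$ is maximal sum-free if and only if $A$ is
primitive.
\end{thm}

\begin{cor}[Lev's periodicity conjecture]
If $\FF_3^n$ has an aperiodic maximal sum-free subset $A$, then $n\ne2$
and $|A|\le\frac12(3^{n-1}+1)$.
\end{cor}

The bound in the corollary is immediate from the lemma and the theorem.
For $n=2$ it leaves at most two points, and these lie on a line avoiding
the origin, contrary to maximality.

The plan of the induction comes from~\cite{R}. One finds an affine
subspace of codimension two that is more than half filled by $A$, and
combines it with the fact that $4A=A+A+A+A$ avoids the origin. This leads
to a hyperplane $H$ from which the recursive structure can be read off.
The simplification has three sources.

First, \cite{R} obtains $0\notin4A$ by classifying the dense sum-free
subsets of $\FF_3^3$ and then those of $\FF_3^4$, using the inductive
machinery and a case analysis. We get it without any induction from the
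inequality in Proposition~\ref{prop:rep}, whose proof takes place in a
$3\times3$ grid. Second, we work with a linear hyperplane containing as
many points of $A$ as possible. This choice produces the subspace of
codimension two at once, and it rules out the configurations that are
analysed in \cite[Proposition~3.9]{R}. Third, the structure is read off
by a direct count, so that the auxiliary results on primitive sets in
\cite[Lemmas 2.3, 2.4, 2.7, and~2.8]{R} are not needed. The only result we
use without proof is Kneser's theorem.

\section{Properties of primitive sets}

Nothing in this section is new. The arguments are condensed versions of
those in \cite[Section~2]{R}, and we include them to keep the proof
self-contained. We start with two elementary facts, the first of which
contains \cite[Lemma~5]{Lev}.

\begin{fact}\label{f:box}
Let $Y$ be a subset of an affine subspace $F$ of a ternary space.
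If $|Y|>\frac13|F|$, then $Y-Y=[F]$. If $|Y|>\frac12|F|$, then $Y+Y=-F$.
\end{fact}

\begin{proof}
In the first case, for each nonzero $d\in[F]$ some line with direction $d$
contains two points of $Y$. In the second case, for each $z\in-F$ the
subsets $Y$ and $z-Y$ of $F$ intersect.
\end{proof}

\begin{fact}\label{f:line}
If $A$ is a sum-free subset of a ternary space, then $A\cap(-A)=\vn$, and
$-(p+m)\notin A\cup(-A)$ for all $p\in A$ and $m\in-A$.
\end{fact}

\begin{proof}
The first claim follows from $a+a=-a$. For $q=-(p+m)$ we have $p+q=-m$ and
$(-m)+(-q)=p$, which gives the second.
\end{proof}

Note that $-(p+m)$ is the third point on the line through $p$ and $m$.

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
We show by induction on $\dim V$ that $A$ is sum-free, has the stated
size, and satisfies
\begin{equation}\label{eq:cover}
  V=A\cup(-A)\cup(A-A)\,,
\end{equation}
which implies maximality. All this is clear for hyperplanes, so let $A$
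be derived from $(H,U,W,X)$. By~\ref{ii} we have
$A\subseteq W\cup U\cup(-U)$.

Suppose that $x+y=z$ in $A$. As $A$ misses $[H]$, either $x,y\in-U$, or
$x,y\in H$ and $z\in-U$. In the latter case $x\in W$ would put $y$ into
$(-U)+(-W)$, which misses $A$. So $x\in U$, and likewise $y\in U$.
In both cases $x,y,z\in X$, contrary to the induction hypothesis.

The right side of~\eqref{eq:cover} contains $C(U)$ by induction. For
$x\in X\cap(-U)$ we have $H\sm U=W\cup(x-W)$, so it contains
$\pm(H\sm U)$ as well. By Fact~\ref{f:box} it also contains $[H]$,
provided that $|A\cap H|>\frac13|H|$. If $\dim(H/U)\ge2$, this follows
from $|W|\ge\frac49|H|$. Otherwise $|W|=\frac13|H|$, and $X$ meets $U$,
because $X$ is maximal sum-free in $C(U)$ and differs from $-U$.

Finally, put $K=\Sym(X)$. A period of $X$ outside $[U]$ would move a
point of $X$ into $[U]$ in one or two steps. So $K\subseteq[U]$, and hence
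$K\subseteq\Sym(A)$. By induction,
\[
  2|A|-\tfrac13|V|=(|H|-|U|)+2|X|-|H|=2|X|-|U|=|K|\,.
\]
The order of $\Sym(A)$ divides $|A|$ and $\frac13|V|$, and therefore
$|K|$. Thus $\Sym(A)=K$.
\end{proof}

\begin{lem}\label{lem:flat}
A primitive set $A$ other than a hyperplane contains an affine subspace
of size at least $3|\Sym(A)|$.
\end{lem}

\begin{proof}
Let $A$ be derived from $(H,U,W,X)$. We have just seen that
$\Sym(A)=\Sym(X)\subseteq[U]$. If the inclusion is strict, any translate
of $U$ in $W$ will do. Otherwise $X=-U$ by~\ref{iv}, and
$\dim(H/U)\ge2$ by~\ref{iii}. Regard $H/[U]$ as a vector space with origin
$U$. Then $W$ contains exactly one of $\pm w$ for every $w\ne0$, and it
suffices to find a line in $W$. Take linearly independent $v,w\in W$,
named in such a way that $v-w\in W$. One of the lines $\{v,v-w,v+w\}$
and $\{v,w,-v-w\}$ lies in $W$.
\end{proof}

\section{Inductive arguments}

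Kneser's theorem~\cite{Kn53,Kn55} states that finite nonempty subsets
$X$, $Y$ of an abelian group satisfy $|X+Y|\ge|X+K|+|Y+K|-|K|$, where
$K=\Sym(X+Y)$. We only need the following weak consequence, which is a
form of an inequality of Olson~\cite{Ol}.

\begin{lem}\label{lem:olson}
For nonempty subsets $X$, $Y$ of a ternary space,
\[
  |X+Y|\ge\min\bigl\{|\aff(Y)|,\ |X|+\tfrac12|Y|\bigr\}\,.
\]
\end{lem}

\begin{proof}
If $Y$ lies in one coset of $K=\Sym(X+Y)$, then
$|X+Y|\ge|K|\ge|\aff(Y)|$. Otherwise $|K|\le\frac12|Y+K|$, and Kneser's
theorem gives $|X+Y|\ge|X|+\frac12|Y|$.
\end{proof}

As in~\cite{R}, subsets of primitive sets are called \emph{subprimitive}.
For the rest of this section, $A$ is a dense sum-free subset of a ternary
space $V$ with $\dim V\ge2$, and we assume the induction hypothesis
\begin{equation}\label{eq:IH}
  \text{in every proper subspace of $V$, all dense sum-free sets are
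  subprimitive.}
\end{equation}
Our first statement is \cite[Proposition~3.4]{R}, with a shorter proof.

\begin{prop}\label{prop:read}
Let $H$ be a hyperplane avoiding the origin. If $A\cap[H]=\vn$ and
$\aff(A\cap(-H))\ne-H$, then $A$ is subprimitive.
\end{prop}

\begin{proof}
Put $R=A\cap H$ and $B=(-A)\cap H$, so that $|R|+|B|=|A|>\frac12|H|$.
We may assume $B\ne\vn$, since otherwise $A\subseteq H$. Let $U=\aff(B)$,
a proper affine subspace of $H$. By Fact~\ref{f:line}, the sets $R$, $B$,
and $-(R+B)$ are pairwise disjoint. Consequently, every affine subspace
$F\subseteq H$ that meets $B$ satisfies
\begin{equation}\label{eq:F}
  2|R\cap F|+|B\cap F|\le|F|\,.
\end{equation}

Consider a pair $\{U+y,U-y\}$ of translates of $U$ in $H\sm U$, and let
$R'$ and $R''$ be their intersections with $R$. Since
$-(R'+B)\subseteq(U-y)\sm R''$, we have
\[
  |R'|+|R''|\le|R'+B|+|R''|\le|U|\,.
\]
If $R'$ and $R''$ are both nonempty, then $|R'+B|<|\aff(B)|$, and
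Lemma~\ref{lem:olson} improves this to $|R'|+|R''|\le|U|-\frac12|B|$.
Should that happen for even one pair, then summing over all pairs and
applying~\eqref{eq:F} to $U$ would give
\[
  |A|\le\tfrac12(|H|-|U|)-\tfrac12|B|+|R\cap U|+|B|\le\tfrac12|H|\,,
\]
which is false. So $R\sm U$ lies in an $(H,U)$-half $W$. It follows that
\begin{equation}\label{eq:core}
  |A\cap C(U)|=|R\cap U|+|B|>\tfrac12|U|\,,
\end{equation}
and~\eqref{eq:IH} provides a primitive subset $X$ of $C(U)$ containing
$A\cap C(U)$.

Next we check that $X\cap[U]=\vn$. Like every primitive set, $X$ misses
some linear hyperplane $D$ of its ambient space $C(U)$. Suppose that
$D\ne[U]$. Then the cosets of $D$ cut $U$ into three parallel
hyperplanes, and $U\cap D$ misses $R\cup B$. The other two both meet $B$,
because $\aff(B)=U$. Applying~\eqref{eq:F} to them, we get
$2|R\cap U|+|B|\le\frac23|U|$, which together with~\eqref{eq:core} yields
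$|B|>\frac13|U|$. By Fact~\ref{f:box} we have $[U]=B-B\subseteq X-X$, so
$X$ misses $[U]$ in this case too.

Thus $A\subseteq W\cup X$, and the conditions~\ref{ii} and~\ref{iv} hold,
the latter because $-B\subseteq X$. If~\ref{iii} holds as well, then
$W\cup X$ is primitive. If not, then $X=-U$ and $W$ is a single translate
of $U$, so $A$ lies in the hyperplane $W\cup(-U)\cup(U-W)$, which avoids
the origin.
\end{proof}

The next proposition takes the place of \cite[Proposition~5.1]{R}, whose
proof contains a similar averaging step.

\begin{prop}\label{prop:max}
Let $J$ be a linear hyperplane for which $|A\cap J|$ is maximal. Then $J$
has a hyperplane $Q$ with $0\notin Q$, $A\cap J\subseteq Q$, and
$|A\cap J|>\frac12|Q|$.
\end{prop}

\begin{proof}
For a linear subspace $L$ put $e(L)=2|A\cap L|-\frac13|L|$. This is
positive exactly if $A\cap L$ is dense in $L$. Let $L\ne V$ satisfy
$e(L)>0$. Each vector outside $L$ belongs to the same proportion
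$\vartheta=\frac{|J|-|L|}{|V|-|L|}<\frac13$ of the linear hyperplanes
containing $L$. Averaging over these hyperplanes, we obtain
\begin{equation}\label{eq:avg}
  e(J)\ge(1-\vartheta)e(L)+\vartheta e(V)>\tfrac23e(L)\,.
\end{equation}
The span of a single element of $A$ has $e=1$, so $e(J)>0$.
By~\eqref{eq:IH}, some primitive subset $Q$ of $J$ contains $A\cap J$.
It remains to show that $Q$ is a hyperplane of $J$, for then
$|A\cap J|>\frac16|J|=\frac12|Q|$.

Suppose it is not, and put $k=|\Sym(Q)|$. Lemma~\ref{lem:prim} tells us
that $2|Q\sm A|=k-e(J)$, and in particular $k\ge e(J)$. By
Lemma~\ref{lem:flat} there is an affine subspace $F\subseteq Q$ with
$|F|\ge3k$. Since $|C(F)|=3|F|$, we find
\[
  e(C(F))\ge2|A\cap F|-|F|\ge|F|-2|Q\sm A|\ge2k+e(J)\ge3e(J)\,,
\]
contrary to~\eqref{eq:avg}.
\end{proof}

\section{Quadruple sums}

This section makes no use of primitive sets or of the induction
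hypothesis. Given a set $A$, we write $r(z)$ for the number of ordered
pairs $(a,a')\in A^2$ with $a+a'=z$.

\begin{prop}\label{prop:rep}
Let $A$ be a sum-free subset of a ternary space $V$. If $c$ is a sum of
two distinct elements of $A$, then
\[
  r(c)-r(-c)\ge2|A|-\tfrac13|V|\,.
\]
\end{prop}

\begin{proof}
Let $c=x+y$ with distinct $x,y\in A$. These vectors are linearly
independent, because $A\cap(-A)=\vn$. For a coset $\Gamma$ of the plane
$\langle x,y\rangle$ put $P=A\cap\Gamma$ and $M=(-A)\cap\Gamma$, and let
$r^\pm$ count the pairs $(p,m)\in P\times M$ with $p-m=\pm c$. We claim
that
\begin{equation}\label{eq:local}
  |P|+|M|\le3+r^+-r^-\,.
\end{equation}
Summed over all $\frac19|V|$ cosets, this becomes
$2|A|\le\frac13|V|+r(c)-r(-c)$, as required.

View $\Gamma$ as a $3\times3$ grid whose rows and columns have the
directions $x$ and $y$. Since $A$ is sum-free, and by Fact~\ref{f:line},
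the following rules hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{a} No two points of $P$ share a row or a column, and the same
  is true of $M$.
\item\label{b} If $p\in P$ and $m\in M$, then $p-m\notin\{0,x,y\}$.
\item\label{c} If $p\in P$ and $m\in M$, then the third point on their
  line is not in $P\cup M$.
\end{enumerate}
If $P$ or $M$ is empty, \eqref{eq:local} follows from~\ref{a}. So assume
that neither is. By~\ref{b}, only six differences $p-m$ are possible, and
there are three cases. When a point $m\in M$ has been singled out, we
abbreviate $m+ix+jy$ to $ij$.

\smallskip
\emph{Case 1: Some difference $p-m$ equals $-c$.} Then $m=00$ and $p=22$.
By~\ref{a}, any further point of $P$ is among $00$, $10$, $01$, $11$, and
any further point of $M$ is among $22$, $12$, $21$, $11$. In each list
\ref{b} excludes the first three entries and \ref{c} the last. So
$|P|+|M|=2$, $r^+=0$, and $r^-=1$, which gives~\eqref{eq:local}.

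\smallskip
\emph{Case 2: We have $r^-=0$, and some difference $p-m$ equals
$\pm(x-y)$.} By symmetry we may take $m=00$ and $p=12$. Now~\ref{a} leaves
$00$, $01$, $21$, $20$ for further points of $P$, and $12$, $11$, $21$,
$22$ for further points of $M$. In each list \ref{b} excludes the first
two entries and \ref{c} the third. The two survivors $20$ and $22$ have
difference $y$, so by~\ref{b} at most one of them occurs. Hence
$|P|+|M|\le3$.

\smallskip
\emph{Case 3: All differences $p-m$ lie in
$\{c,-x,-y\}=c+\langle x-y\rangle$.} Then $r^-=0$, and $P\cup(M+c)$ lies
on a single line with direction $x-y$. Therefore
\[
  |P|+|M|-r^+=|P\cup(M+c)|\le3\,.\qedhere
\]
\end{proof}

This immediately yields \cite[Proposition~4.5]{R}, a statement whose
origin Reiher traces to \cite[Lemma~4]{Lev}.

\begin{cor}\label{cor:4A}
Every dense sum-free subset $A$ of a ternary space satisfies $0\notin4A$.
\end{cor}

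\begin{proof}
Suppose that $x_1+x_2+x_3+x_4=0$ in $A$. We have $x_1\ne x_2$, as
otherwise $x_3+x_4=x_1$. Likewise $x_3\ne x_4$. So
Proposition~\ref{prop:rep} applies to both $c=x_1+x_2$ and $-c=x_3+x_4$,
and gives $r(c)>r(-c)>r(c)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:prim}, it is enough to prove that every dense
sum-free set $A\subseteq V$ is subprimitive. This is trivial for
$\dim V\le1$, so let $\dim V\ge2$ and assume~\eqref{eq:IH}. Take $J$ and
$Q$ from Proposition~\ref{prop:max}, and put $R=A\cap J$.

Choose linear forms $\xi$, $\eta$ such that $J=\ker\xi$ and $Q=V_{01}$,
where $V_{ij}$ denotes the set of vectors with $\xi=i$ and $\eta=j$. We
remain free to replace $\xi$ by $-\xi$ and $\eta$ by $\eta\pm\xi$. Writing
$A_{ij}=A\cap V_{ij}$, we have $A_{00}=A_{02}=\vn$ and $A_{01}=R$.
Fact~\ref{f:box} gives $R+R=-Q$, whereas $A_{1i}+A_{2,1-i}\subseteq Q$.
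So Corollary~\ref{cor:4A} shows that
\begin{equation}\label{eq:alt}
  A_{1i}=\vn\quad\text{or}\quad A_{2,1-i}=\vn
  \qquad\text{for every }i\in\FF_3\,.
\end{equation}

Suppose first that $A_{1i}=A_{2,-i}=\vn$ for some $i$. Changing $\eta$, we
can arrange that $i=0$. Then the hyperplane $H=\eta^{-1}(1)$ satisfies
$A\cap[H]=\vn$ and $A\cap(-H)=A_{12}\cup A_{22}$. By~\eqref{eq:alt}, one
of the last two sets is empty, so $A$ is subprimitive by
Proposition~\ref{prop:read}.

Now suppose that there is no such $i$. We shall contradict the choice of
$J$. If $A_{1i}\ne\vn$, then $A_{2,1-i}=\vn$ by~\eqref{eq:alt}, and hence
$A_{1,i-1}\ne\vn$. So after changing the sign of $\xi$ if necessary, all
three sets $P_i=A_{1i}$ are nonempty, and their union $P$ is all of
$A\sm J$. Put $E=Q\sm R$. Since $A$ is sum-free and dense, we have
\begin{equation}\label{eq:PE}
  P_{i+1}-P_i\subseteq E
  \qquad\text{and}\qquad
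  |P|>\tfrac32|Q|-|R|=\tfrac12|Q|+|E|>2|E|\,.
\end{equation}
The inclusion gives $|P|\le3|E|$. Thus $|E|>\frac14|Q|$ and
$|P|>\frac34|Q|>|R|$. By the maximality of $|A\cap J|$, no linear
hyperplane contains $P$.

We may assume that $P_0$ is the largest of the sets $P_i$. If $P_j$ is the
larger of the other two, then
\[
  |P_j|+\tfrac12|P_0|\ge\tfrac12|P|>|E|\ge|P_j-P_0|\,,
\]
and Lemma~\ref{lem:olson} yields $|\aff(P_0)|\le|E|<|Q|$. So the linear
span $L$ of $P_0$ has codimension at least two in $V$. For any $y\in P_1$
and $z\in P_2$, the sets $y-P_0$ and $P_0-z$ lie in $E$, and they intersect
because $|P_0|\ge\frac13|P|>\frac23|E|$. This means that
$y+z\in P_0+P_0\subseteq L$. Consequently, for a fixed $y\in P_1$ we have
$P_2\subseteq L-y$ and then $P_1\subseteq L+y$. Altogether $P$ lies in the
proper subspace $L+\langle y\rangle$, a contradiction.
\end{proof}

\section{Concluding remarks}

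Proposition~\ref{prop:rep} holds with equality for hyperplanes avoiding
the origin. Its consequence, Corollary~\ref{cor:4A}, is optimal in
dimension three, where $\{e_1,e_2,e_3,-e_1-e_2-e_3\}$ is a sum-free set of
size four whose elements add up to zero. Taking products with
$\FF_3^{n-3}$, one sees that for $n\ge3$ the largest density of a sum-free
set $A\subseteq\FF_3^n$ with $0\in4A$ lies between $\frac4{27}$ and
$\frac16$. Determining it could be a first step towards a classification
below density $\frac16$. For related results over other prime fields we
refer to the work of Reiher and Zotova~\cite{RZ1,RZ2}.

\end{document}
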